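\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gr}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A short proof of the continuum percolation theorems for Gaussian zeroes and Ginibre eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

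\begin{abstract}
Ghosh, Krishnapur and Peres proved that the Boolean model on the zeroes of the planar Gaussian analytic function has a non-trivial critical radius, and that the supercritical infinite cluster is unique, both for these zeroes and for the Ginibre ensemble. We give a short, elementary proof of these results. The critical radius is handled by Jensen's formula and one bound on a Gaussian density. Uniqueness follows, for both processes at once, from a change of variables and a division of polynomials. We use neither the almost independence theorem for Gaussian analytic functions nor the rigidity and tolerance theorems of Ghosh and Peres.
\end{abstract}

\section{Introduction}
\label{intro}

Given a point process $\Pi$ in the plane and a radius $r>0$, join two points of $\Pi$ whenever the open disks of radius $r$ around them meet. The components of the resulting graph are called clusters. Continuum percolation begins with two questions about this model. Do infinite clusters first appear at a radius that is positive and finite? Once they appear, is there only one?

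For the Poisson process, the classical answers rely on independence between disjoint regions. We consider two processes that lack this independence: the Ginibre ensemble, and the zero set of the planar Gaussian analytic function (GAF). Both are defined in Section \ref{models}. The first question was settled for the Ginibre ensemble by B{\l}aszczyszyn and Yogeshwaran \cite{BY}. Our purpose is to give a simpler proof of the following two theorems of Ghosh, Krishnapur and Peres \cite{GKP}.

\begin{theorem}
\label{gin}
For the Ginibre ensemble and every radius $r$ above the critical radius, the Boolean model a.s.\ has exactly one infinite cluster.
\end{theorem}

\begin{theorem}
\label{gaf}
The critical radius $r_c$ of the GAF zero process satisfies $0<r_c<\infty$. For every $r>r_c$, the Boolean model on this process a.s.\ has exactly one infinite cluster.
\end{theorem}

The Boolean model goes back to Gilbert \cite{Gil}, and \cite{MR} is the standard reference. We keep the general plan of \cite{GKP}: a Peierls argument for the critical radius, and for uniqueness the argument of Burton and Keane \cite{BK}, with points moved instead of inserted. Each half of that plan needs one substantial input, and it is these inputs that we simplify. (Our comparisons are with the 2012 arXiv version of \cite{GKP}.)

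The Peierls argument needs exponential bounds on the probability that many regions are all empty, or all crowded. In \cite{GKP} they come from the almost independence theorem of \cite{NS}, applied recursively along a Cantor type construction and combined with Rouch\'e's theorem. Here Jensen's formula reduces both bounds to moments of products of values of the GAF on a shifted lattice. These values have a covariance matrix close to the identity, and no other form of independence is needed. The use of circular means of $\log|f|$ for the probability of a single hole is well established \cite{ST,Nis}. Closest to our argument is that of Buckley, Nishry, Peled and Sodin \cite{BNPS}, who combine such means with negative moments of Gaussian products; the moment computation in Proposition \ref{moments} is essentially their Lemma 15.

The uniqueness argument needs a way to move points without leaving a given event of probability one. In \cite{GKP} this is supplied by the theorems of Ghosh and Peres \cite{GP}, which describe the conditional law of the points in a disk given those outside. For the Ginibre ensemble, see also the later work \cite{OS,BQ}. The proofs in \cite{GP} compare densities in finite ensembles and pass to the limit, and we borrow that strategy. A major difficulty there is that the sums $\sum w^{-1}$ and $\sum w^{-2}$ over the outside points do not converge absolutely. We allow only those moves which preserve the number of points, their sum, \emph{and the sum of their squares}. Then only $\sum |w|^{-3}$ appears, and a first moment bound gives a weak form of tolerance for both processes (Theorem \ref{tol}).

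The extra constraint does no harm. A disk of radius $\rho$ holds about $\rho^2$ points, while a ring of $O(\rho)$ points joins all the paths that leave it. Division with remainder by the polynomial vanishing on this ring produces an allowed move that builds the ring. In particular, we do not need the auxiliary finite clusters that serve in \cite{GKP} as a supply of spare points and as a counterweight.

\subsection{The Boolean model}
\label{bm}

We identify the plane with $\CC$. A \textsl{configuration} is a locally finite set of points, with multiplicities allowed. The configurations form a Polish space $\cS$ under vague convergence of their counting measures.

\begin{notation}
We write $\B(a;\rho)$ for the open disk with centre $a$ and radius $\rho$, and $\D_\rho=\B(0;\rho)$. The number of infinite clusters at radius $r$ is $\Lambda(r)$.
\end{notation}

If $\Pi$ is translation invariant and ergodic, then $\Lambda(r)$ is a.s.\ equal to a constant in $\{0,1,\dots,\infty\}$. The \textsl{critical radius} is
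\[ r_c=\inf\{r>0:\ \Lambda(r)\ge 1 \text{ a.s.}\}. \]
Increasing $r$ only adds edges, so a.s.\ $\Lambda(r)=0$ if $r<r_c$, and $\Lambda(r)\ge1$ if $r>r_c$.

\subsection{The underlying graph}
\label{ug}

For a configuration $\omega$, let $\gr(\omega)$ be the graph on $\omega$ in which $x$ and $y$ are neighbours when $|x-y|<2r$. A \textsl{ray} is an infinite self-avoiding path, and a \textsl{tail} of a ray is what remains after finitely many initial vertices are dropped. By local finiteness, every vertex of an infinite cluster starts a ray, and every ray has a tail outside any given disk. Since edges are defined by a strict inequality, a sufficiently small displacement of finitely many points destroys no edge.

\section{The Models}
\label{models}

This section lists everything that we assume about the two processes. Let $d\gamma(z)=\pi^{-1}e^{-|z|^2}\,d\mathcal L(z)$, where $\mathcal L$ is Lebesgue measure, and let $\Delta(z_1,\dots,z_n)=\prod_{i<j}(z_i-z_j)$.

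We use two classical formulas. First, the map from $(z_1,\dots,z_n)$ to the $n$ lower coefficients of $\prod_j(z-z_j)$ has real Jacobian $|\Delta(z_1,\dots,z_n)|^2$ \cite[Lemma 1.1.1]{HKPV}. Second, for an entire function $h$ with $h(a)\neq0$, Jensen's formula reads
\begin{equation}
\label{jensen}
\sum_{w\in\B(a;\rho):\ h(w)=0}\log\frac{\rho}{|w-a|}
=\int_0^{2\pi}\log|h(a+\rho e^{i\theta})|\,\frac{d\theta}{2\pi}-\log|h(a)| .
\end{equation}

\subsection{The Ginibre ensemble}

The finite Ginibre ensemble $\cG_n$ consists of the eigenvalues of an $n\times n$ matrix of independent standard complex Gaussians. Listed in random order, they have density proportional to
\begin{equation}
\label{gindens}
|\Delta(z_1,\dots,z_n)|^2\exp\Big(-\sum_{j=1}^n|z_j|^2\Big).
\end{equation}
The intensity of $\cG_n$ at $z$ is $\pi^{-1}e^{-|z|^2}\sum_{k<n}|z|^{2k}/k!\le 1/\pi$, so $\E|\cG_n\cap\D_t|\le t^2$. The Ginibre ensemble $\cG$ is the limit in distribution of $\cG_n$. It is translation invariant and ergodic, with intensity $1/\pi$. See \cite{HKPV}, and \cite[Theorem 7]{Sos} for ergodicity.

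\subsection{The GAF zero process}

With $\xi_0,\xi_1,\dots$ independent standard complex Gaussians, let $\cF$ and $\cF_n$ be the zero sets of
\[ f(z)=\sum_{k=0}^{\infty}\xi_k\frac{z^k}{\sqrt{k!}}
\qquad\text{and}\qquad
f_n(z)=\sum_{k=0}^{n}\xi_k\frac{z^k}{\sqrt{k!}} . \]
We have $\E f(z)\overline{f(w)}=e^{z\bar w}$ and $\E|f_n(z)|^2\le e^{|z|^2}$. Almost surely $f_n\to f$ locally uniformly, and hence $\cF_n\to\cF$. The process $\cF$ is translation invariant and ergodic, with intensity $1/\pi$; see \cite[Chapter 2]{HKPV}, in particular Proposition 2.3.7 there.

Write $f_n(z)=\alpha\prod_j(z-z_j)$, with the zeroes in random order. The functions $z^k/\sqrt{k!}$ are orthonormal in $L^2(\gamma)$, so $\sum_{k\le n}|\xi_k|^2=\int|f_n|^2d\gamma$. By the Jacobian formula, $(\alpha,z_1,\dots,z_n)$ has density proportional to
\begin{equation}
\label{gafdens}
|\alpha|^{2n}\,|\Delta(z_1,\dots,z_n)|^2\exp\Big(-\int|f_n|^2\,d\gamma\Big).
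\end{equation}

Now take $h=f_n$, $a=0$ and $\rho=et$ in (\ref{jensen}). Each zero in $\D_t$ contributes at least $1$ to the left side, and the right side has mean $\frac12\log\E|f_n(et)|^2\le e^2t^2/2$. So $\E|\cF_n\cap\D_t|\le 4t^2$. Therefore, for $\Pi_n=\cG_n$ as well as for $\Pi_n=\cF_n$,
\begin{equation}
\label{cubes}
\E\sum_{w\in\Pi_n\setminus\D_R}|w|^{-3}
\le\int_R^\infty 3t^{-4}\,\E|\Pi_n\cap\D_t|\,dt\le\frac{12}{R}.
\end{equation}

\section{Discretization and the critical radius}
\label{discrete}

We first record the form of the Peierls argument that we need. Let $\LL=3\Z^2$, and call its elements \textsl{sites}. Two distinct sites are \textsl{$*$-adjacent} if each of their coordinates differs by at most $3$, so every site is $*$-adjacent to eight others.

\begin{proposition}
\label{peierls}
Let $\Pi$ be translation invariant and ergodic. Suppose that there are $\rho>0$ and an integer $k\ge1$ such that, for every finite $S\subset\LL$,
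\begin{itemize}
\item[(i)] $\PP\big[\,\Pi\cap\B(a;\rho)=\emptyset\text{ for all }a\in S\,\big]\le 100^{-|S|}$,
\item[(ii)] $\PP\big[\,|\Pi\cap\B(a;3)|\ge k\text{ for all }a\in S\,\big]\le 100^{-|S|}$.
\end{itemize}
Then $1/(4k)\le r_c\le\rho+2$.
\end{proposition}

\begin{proof}
Let $r=1/(4k)$, and call a site $a$ \textsl{crowded} if $|\Pi\cap\B(a;3)|\ge k$. Suppose that $x_1,x_2,\dots$ is a ray, and let $a_i$ be a site nearest to $x_i$. The points $x_i,\dots,x_{i+k-1}$ lie within $3/\sqrt2+1/2<3$ of $a_i$, so $a_i$ is crowded. The sequence $(a_i)$ is unbounded, and its consecutive terms are equal or $*$-adjacent. So there are arbitrarily long self-avoiding $*$-paths of crowded sites starting at $a_1$. By (ii), a given site starts such a path with $m$ sites with probability at most $(8/100)^m$. Hence a.s.\ there is no ray.

Now let $r=\rho+2$, and call a site $a$ \textsl{vacant} if $\Pi\cap\B(a;\rho)=\emptyset$. If $|a-b|=3$, any point of $\B(a;\rho)$ is at distance less than $2r$ from any point of $\B(b;\rho)$. So an infinite self-avoiding nearest-neighbour path of non-vacant sites yields an infinite cluster. If no such path starts at $0$, then by planar duality either $0$ is vacant or a $*$-circuit of vacant sites surrounds $0$. A $*$-circuit around $0$ with $m$ sites passes through one of the first $m$ sites on the positive real axis, so there are at most $m8^m$ of them. By (i),
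\[ \PP[\Lambda(r)=0]\le\frac1{100}+\sum_{m\ge1}m\Big(\frac{8}{100}\Big)^m<1 . \]
By ergodicity, $\Lambda(r)\ge1$ a.s.
\end{proof}

\section{Critical radius for Gaussian zeroes}
\label{gafzeros}

\subsection{Hole and overcrowding probabilities}

The disks in the following estimate may overlap, and their union need not be connected.

\begin{theorem}
\label{gafest}
For every finite $S\subset\LL$, every $\rho>0$ and every integer $k\ge1$,
\begin{itemize}
\item[(i)] $\PP\big[\,\cF\cap\B(a;\rho)=\emptyset\text{ for all }a\in S\,\big]\le\big(5e^{-\rho^2/4}\big)^{|S|}$,
\item[(ii)] $\PP\big[\,|\cF\cap\B(a;\rho)|\ge k\text{ for all }a\in S\,\big]\le\big(5e^{\rho^2}2^{-k/2}\big)^{|S|}$.
\end{itemize}
\end{theorem}

Both parts come from one moment bound for the normalized function $f^*(z)=e^{-|z|^2/2}f(z)$.

\begin{proposition}
\label{moments}
For every finite $S\subset\LL$, every $v\in\CC$ and $\sigma\in\{1,-1\}$,
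\[ \E\prod_{a\in S}|f^*(a+v)|^{\sigma}\le5^{|S|}. \]
\end{proposition}

\begin{proof}
The covariance matrix $\Sigma$ of the complex Gaussian vector $(f^*(a+v))_{a\in S}$ has unit diagonal, and $|\Sigma_{ab}|=e^{-|a-b|^2/2}$. In each row, the moduli of the off-diagonal entries add up to at most $\big(\sum_{j\in\Z}e^{-9j^2/2}\big)^2-1<\frac12$. So the eigenvalues of $\Sigma$ lie in $[\frac12,\frac32]$, and the density of the vector satisfies
\[ \frac{\exp(-\langle\Sigma^{-1}\zeta,\zeta\rangle)}{\pi^{|S|}\det\Sigma}
\le\prod_{a\in S}\frac2\pi\,e^{-2|\zeta_a|^2/3}. \]
It remains to note that, for both values of $\sigma$,
\[ \int_{\CC}|z|^\sigma\,\frac2\pi\,e^{-2|z|^2/3}\,d\mathcal L(z)
=2\,(3/2)^{1+\sigma/2}\,\Gamma(1+\sigma/2)<5. \qedhere \]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{gafest}}]
Let $m=|S|$ and
\[ J(\rho)=\sum_{a\in S}\ \sum_{w\in\cF\cap\B(a;\rho)}\log\frac{\rho}{|w-a|}. \]
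The mean of $|z|^2$ over the circle $|z-a|=\rho$ is $|a|^2+\rho^2$. So (\ref{jensen}) gives $J(\rho)-m\rho^2/2=U-V$ a.s., where
\[ U=\int_0^{2\pi}\log\prod_{a\in S}|f^*(a+\rho e^{i\theta})|\,\frac{d\theta}{2\pi},
\qquad V=\log\prod_{a\in S}|f^*(a)| . \]
Proposition \ref{moments} gives $\E e^{\pm V}\le5^m$. Together with the convexity of the exponential, it also gives
\[ \E e^{\pm U}\le\int_0^{2\pi}\E\prod_{a\in S}|f^*(a+\rho e^{i\theta})|^{\pm1}\,\frac{d\theta}{2\pi}\le5^m . \]
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{expmoment}
\E\exp\Big(\pm\tfrac12\big(J(\rho)-m\rho^2/2\big)\Big)\le5^m .
\end{equation}
On the event in (i) we have $J(\rho)=0$. So (i) follows from Markov's inequality and (\ref{expmoment}) with the minus sign. On the event in (ii) we have $J(2\rho)\ge mk\log2$. So (ii) follows in the same way from (\ref{expmoment}) with the plus sign and radius $2\rho$.
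\end{proof}

\subsection{Proof of Theorem \ref{gaf}: the critical radius}

We have $5e^{-25/4}<1/100$ and $5e^{9}2^{-25}<1/100$. By Theorem \ref{gafest}, the hypotheses of Proposition \ref{peierls} hold for $\cF$ with $\rho=5$ and $k=50$. Hence $1/200\le r_c\le7$. \qed

\section{Uniqueness of the infinite cluster}
\label{uinf}

\subsection{The Burton--Keane count}

Say that a cluster is \textsl{branching} if the removal of finitely many of its vertices can leave at least three infinite components. The next proposition is the counting step of Burton and Keane \cite{BK}; see also the proof of Theorem 3.6 in \cite{MR}. We include the usual argument for completeness.

\begin{proposition}
\label{ends}
If $\Pi$ is translation invariant with finite intensity, then for each $r>0$ there is a.s.\ no branching cluster.
\end{proposition}

\begin{proof}
The finite set removed from a branching cluster can be enlarged to a finite connected set with the same property. Call such a connected set a \textsl{hub}. If the proposition fails, then for some $s$ the disk $\B(x;s)$ contains a hub with a probability $p>0$, which does not depend on $x$.

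Let $I$ be the set of $x\in2s\Z^2\cap\D_L$ for which $\B(x;s)$ contains a hub, and choose one such hub $K_x$ for each $x\in I$. These hubs are disjoint and lie in $\D_{L+s}$. Restrict $\gr(\Pi)$ to $\D_{L+s+2r}$, and call the vertices outside $\D_{L+s}$ \textsl{outer}. From $K_x$, follow a ray into each of three infinite components left by its removal, up to the first outer vertex. This gives three outer vertices that are connected to $K_x$ and pairwise separated by it. The same holds after each chosen hub is contracted to a single vertex, because these hubs are connected and disjoint.

Take a spanning tree of each component of the contracted graph, and keep only the tree paths between outer vertices. In the resulting forest every leaf is outer, and every $K_x$ has degree at least three. A finite forest has at least as many leaves as vertices of degree three or more. So $|I|$ is at most the number of outer vertices. Taking expectations gives $p\,|2s\Z^2\cap\D_L|=O(L)$, which is false as $L\to\infty$.
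\end{proof}

\subsection{Moving finitely many points}

\begin{definition}
Let $\omega$ be a configuration, let $R>0$, and put $P(z)=\prod_{p\in\omega\cap\D_R}(z-p)$. A polynomial $u$ is \textsl{admissible} for $(\omega,R)$ if $\deg u\le\deg P-3$ and all zeroes of $P+u$ lie in $\D_R$. In that case, $T_{R,u}\,\omega$ is the configuration obtained from $\omega$ by replacing the zeroes of $P$ with those of $P+u$.
\end{definition}

The degree condition says that the move preserves the number of points in $\D_R$, their sum and the sum of their squares.

\begin{theorem}
\label{tol}
Let $\Pi$ be $\cG$ or $\cF$, and let $A\subset\cS$ be a Borel set with $\PP[\Pi\in A]=1$. Then for every $R>0$ and every fixed polynomial $u$,
\[ \PP\big[\,u\text{ is admissible for }(\Pi,R)\text{ and }T_{R,u}\Pi\notin A\,\big]=0 . \]
\end{theorem}

\begin{proof}
We may assume $u\ne0$. Write $T=T_{R,u}$ and $Q=P+u$, and let $\Pi_n$ be the corresponding finite ensemble, $\cG_n$ or $\cF_n$. Fix an integer $N\ge\deg u+3$ and a rational $R'\in(0,R)$. Let $\cE$ be the set of configurations such that there is no point on $\partial\D_R$, $\deg P=N$, and all zeroes of both $P$ and $Q$ lie in $\D_{R'}$. Up to a null set, the event that $u$ is admissible is a countable union of events $\{\Pi\in\cE\}$. So it suffices to show that $\PP[\Pi\in\cE,\ T\Pi\notin A]=0$.

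The zeroes and the coefficients of a monic polynomial depend continuously on each other. Hence $\cE$ is open in $\cS$, and $T$ is continuous on $\cE$.

Below, $C$ denotes constants depending only on $R,R',N$ and $u$. On $\cE$ and for $|z|\ge R$, both $|P(z)|$ and $|Q(z)|$ are at least $(1-R'/R)^N|z|^N$, while $|u(z)|\le C|z|^{N-3}$. Therefore
\begin{equation}
\label{ratio}
\max\bigg\{\Big|\frac{Q(z)}{P(z)}\Big|^2,\ \Big|\frac{P(z)}{Q(z)}\Big|^2\bigg\}\le1+C|z|^{-3}
\qquad\text{for }|z|\ge R.
\end{equation}

\noindent\emph{Step 1: a change of variables.}
Let $n>N$. Condition on $\Pi_n$ having exactly $N$ points in $\D_R$, on its remaining points $w_1,\dots,w_{n-N}$, and, for $\cF_n$, on the leading coefficient $\alpha$. By (\ref{gindens}) and (\ref{gafdens}), the inside points $p_1,\dots,p_N$ then have density proportional to $|\Delta(p_1,\dots,p_N)|^2\,W(P)$, where
\[ W(P)=e^{-H(P)}\prod_j|P(w_j)|^2,\qquad
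H(P)=\begin{cases}\sum_i|p_i|^2&\text{for }\cG_n,\\[2pt]
\int|Pg|^2\,d\gamma&\text{for }\cF_n,\end{cases} \]
and $g(z)=\alpha\prod_j(z-w_j)$. The factor $|\Delta|^2$ is the Jacobian of the map from zeroes to coefficients. So the coefficient vector of $P$ has Lebesgue density proportional to $W$ on the set of monic polynomials of degree $N$ with all zeroes in $\D_R$. Note that $W>0$ on this set.

In these coordinates $T$ is the translation $P\mapsto P+u$, which preserves Lebesgue measure. On the event $\{\Pi_n\in\cE\}$, put $Y_n=\log\big(W(P)/W(Q)\big)$. Substituting $Q$ for $P$ as the variable of integration, and then averaging over the conditioning, we get
\begin{equation}
\label{change}
\E\big[\one_{\cE}(\Pi_n)\,e^{-Y_n}\,\varphi(T\Pi_n)\big]\le\E\,\varphi(\Pi_n)
\qquad\text{for every Borel }\varphi\ge0 .
\end{equation}

\noindent\emph{Step 2: a first moment bound.}
We claim that, for all $n>N$,
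\begin{equation}
\label{first}
\E\big[\one_{\cE}(\Pi_n)\max(Y_n,0)\big]\le C .
\end{equation}
By (\ref{ratio}),
\[ Y_n\le H(Q)-H(P)+C\sum_j|w_j|^{-3}, \]
and the last sum is controlled by (\ref{cubes}). For $\cG_n$ we have $H(Q)-H(P)\le NR^2$, and the claim follows.

For $\cF_n$, recall that $Pg=f_n$. The circular means of $|Qg|^2$ increase with the radius, and $\gamma$ is a radial probability measure. So $\int_{\D_R}|Qg|^2d\gamma$ is at most the mean of $|Qg|^2$ over $\partial\D_R$. Using (\ref{ratio}) on this circle and outside it, we obtain
\[ H(Q)-H(P)\le C\int_0^{2\pi}|f_n(Re^{i\theta})|^2\,\frac{d\theta}{2\pi}
+C\int_{|z|\ge R}|z|^{-3}|f_n(z)|^2\,d\gamma(z). \]
The right side is non-negative. Since $\E|f_n(z)|^2\le e^{|z|^2}$, its mean is at most $Ce^{R^2}+2C/R$. This proves (\ref{first}).

\noindent\emph{Step 3: the limit.}
Let $\varphi:\cS\to[0,1]$ be continuous and let $t>0$. Use (\ref{change}) on the event $\{Y_n\le t\}$, and use (\ref{first}) with Markov's inequality on $\{Y_n>t\}$. This gives
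\[ \E\big[\one_{\cE}(\Pi_n)\,\varphi(T\Pi_n)\big]\le e^t\,\E\,\varphi(\Pi_n)+C/t . \]
The function equal to $\varphi\circ T$ on the open set $\cE$ and to $0$ elsewhere is lower semicontinuous. As $\Pi_n\to\Pi$ in distribution, the portmanteau theorem gives
\begin{equation}
\label{limit}
\E\big[\one_{\cE}(\Pi)\,\varphi(T\Pi)\big]\le e^t\,\E\,\varphi(\Pi)+C/t .
\end{equation}
The two expectations in (\ref{limit}) are integrals of $\varphi$ against finite Borel measures on $\cS$. In $L^1$ of the sum of these measures, $\one_{\cS\setminus A}$ is a limit of continuous functions with values in $[0,1]$. So (\ref{limit}) also holds for $\varphi=\one_{\cS\setminus A}$, and it then reads $\PP[\Pi\in\cE,\ T\Pi\notin A]\le C/t$. Let $t\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{gin} and \ref{gaf}: uniqueness}

Let $\Pi$ be $\cG$ or $\cF$, fix any $r>0$, and let $\ell\in\{0,1,\dots,\infty\}$ be the a.s.\ value of $\Lambda(r)$. Since $\ell\ge1$ when $r>r_c$, it suffices to show that $\ell\le1$. Suppose that $\ell\ge2$.

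Let $A$ be the Borel set of configurations that have exactly $\ell$ infinite clusters, none of them branching. By Proposition \ref{ends}, $\PP[\Pi\in A]=1$. By the ergodic theorem, and by Theorem \ref{tol} applied to countably many pairs $(R,u)$, we can fix a configuration $\omega\in A$ such that
\begin{itemize}
\item[(a)] $|\omega\cap\D_\rho|/\rho^2\to1$ as $\rho\to\infty$;
\item[(b)] $T_{R,u}\,\omega\in A$ whenever $R$ is a positive integer and $u$ is admissible for $(\omega,R)$ with coefficients in $\Q+i\Q$.
\end{itemize}
The rest of the argument is deterministic.

\noindent\emph{Step 1: building a ring.}
Put $m=\lceil2\pi(\rho+r)/r\rceil$. By (a), we can choose $\rho$ so large that $\D_\rho$ contains at least $m+2$ points of $\omega$ and meets at least $\min(\ell,3)$ infinite clusters. Take $m$ equally spaced points on the circle $|z|=\rho+r$, and call them the \textsl{ring}. Consecutive ring points are at distance at most $r$, so the ring is connected. Every point of the annulus $\D_{\rho+2r}\setminus\D_\rho$ is within $3r/2$ of a ring point.

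Let $P_0$ and $\Phi$ be the monic polynomials whose zeroes are $\omega\cap\D_\rho$ and the ring, respectively. Let $\Psi$ be the remainder of $P_0$ on division by $\Phi$. Then
\[ \deg\Psi\le m-1\le\deg P_0-3,\qquad\text{and $P_0-\Psi$ vanishes on the ring.} \]
Let $\omega_0$ be obtained from $\omega$ by replacing the zeroes of $P_0$ with those of $P_0-\Psi$. It contains the ring and $\omega\setminus\D_\rho$. The positions of its finitely many other points will not matter.

Consider a ray of $\omega$ whose cluster meets $\D_\rho$, and extend it backwards to a path starting in $\D_\rho$. The vertex following the last visit of this path to $\D_\rho$ lies in the annulus, so it is a neighbour of a ring point. From that vertex on, the path lies in $\omega_0$. Thus $\omega_0$ has the following property:
\begin{itemize}
\item[$(\star)$] a single cluster contains a tail of every ray of $\omega$ whose cluster in $\omega$ meets $\D_\rho$.
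\end{itemize}

\noindent\emph{Step 2: returning to $A$.}
Choose an integer $R>\rho$ such that $\D_R$ contains all zeroes of $P_0-\Psi$. Factor the monic polynomial with zeroes $\omega\cap\D_R$ as $P=P_0P_1$. Then $u_0=-\Psi P_1$ is admissible for $(\omega,R)$, and $\omega_0=T_{R,u_0}\,\omega$.

Take a polynomial $u$ of degree at most $\deg P-3$, with coefficients in $\Q+i\Q$ close to those of $u_0$. If they are close enough, then $u$ is admissible, and $\omega'=T_{R,u}\,\omega$ is obtained from $\omega_0$ by a displacement of the points in $\D_R$ that destroys no edge (Section \ref{ug}). So $\omega'$ also has property $(\star)$; call the cluster in question $\cC$. Moreover $\omega'$ agrees with $\omega$ outside $\D_R$, and $\omega'\in A$ by (b).

\noindent\emph{Step 3: the contradiction.}
Suppose that $\ell=2$, so that both infinite clusters of $\omega$ meet $\D_\rho$. Every infinite cluster of $\omega'$ contains a ray outside $\D_R$. This is also a ray of $\omega$, so it has a tail in $\cC$. Hence $\cC$ is the only infinite cluster of $\omega'$, contradicting $\omega'\in A$.

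Suppose that $3\le\ell\le\infty$. Take rays in three different infinite clusters of $\omega$ that meet $\D_\rho$. All three have tails in $\cC\setminus\D_R$. The graph on $\cC\setminus\D_R$ is a subgraph of $\gr(\omega)$, so these tails lie in three different infinite components of it. Hence $\cC$ is branching, again contradicting $\omega'\in A$.

Therefore $\ell\le1$, which completes the proofs of Theorems \ref{gin} and \ref{gaf}. \qed

\end{document}
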